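\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\providecommand\ldb{\llbracket}
\providecommand\rdb{\rrbracket}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Prescribed atomicity of monoid algebras]{Prescribing the fields over which a monoid algebra is atomic}
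\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	The algebra $F[x;M]$ of an atomic torsion-free monoid $M$ over a field $F$ need not be atomic. We show that its atomicity can depend in an arbitrary way on basic invariants of $F$. First, for every set of characteristics we construct an atomic monoid $M$ of rank $1$ such that $F[x;M]$ is atomic exactly when the characteristic of $F$ lies in that set. Then we prove that every set of finite fields is the set of finite fields over which some monoid of rank $1$ has an atomic algebra. Finally, allowing rank $2$, we show that over finitely generated fields the atomicity of $F[x;M]$ can be any prescribed function of the characteristic and the number of roots of unity of $F$.
\end{abstract}

\maketitle

\section{Introduction}

Factorization theory starts from the assumption that factorizations into irreducibles exist, so one wants to know which constructions preserve this assumption. For monoid rings the problem was raised by R.~Gilmer.

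\begin{question} \cite[p.~189]{rG84}
	Let $R$ be an atomic integral domain and $M$ an atomic torsion-free monoid. Must $R[x;M]$ be atomic?
\end{question}

The case of polynomial rings, singled out in~\cite{AAZ90}, was settled in the negative by M.~Roitman~\cite{mR93}, and the case where $R$ is a field by J.~Coykendall and F.~Gotti~\cite{CG19}. The finite-rank counterexamples in~\cite{CG19} are tailored to their coefficients: those of rank at least~$2$ to a given positive characteristic, and that of rank $1$ to the field $\ff_2$. Gotti and H.~Rabinovitz~\cite{GR23} later found an atomic monoid of rank $1$ whose algebra is not atomic over any integral domain, and G.~Blitz et al.~\cite{BGHL26} gave rank-$1$ counterexamples over each $\ff_p$ in which maximal common divisors exist. On the positive side, A.~Bu et al.~\cite{BGLZ24} produced monoids of rank $1$ that have atomic algebras although they fail the ascending chain condition on principal ideals.

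One would now like to know exactly when $F[x;M]$ is atomic. The first thing to decide is how much of the answer is a property of $M$ and how much is a property of $F$.

\begin{question} \label{quest:main}
	For a fixed atomic torsion-free monoid $M$, how can the atomicity of $F[x;M]$ vary with the field $F$?
\end{question}

The closest earlier work is that of Gotti, A.~Kulkarni, and H.~Polo~\cite{GKP26}, who showed that the field does matter: the algebras of generalized Grams monoids fail to be atomic over certain infinite algebraic extensions of rational function fields. However, these algebras are atomic over every finitely generated field and every algebraically closed field~\cite[Theorems~1.1 and~1.3]{GKP26}. This leaves room for a single criterion, stated in terms of $M$, that is valid over all such fields. We prove that there is no such criterion, and in fact that over the prime fields and over the finite fields every conceivable behavior occurs.

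\begin{maintheorem*} \hfill
	\begin{enumerate}
		\item For every set $\Pi$ of characteristics there is an atomic submonoid $M$ of $\qq_{\ge 0}$ such that, for every field $F$, the algebra $F[x;M]$ is atomic if and only if $\ch F \in \Pi$.
		\item For every set $\Sigma$ of prime powers there is an atomic submonoid $M$ of $\qq_{\ge 0}$ such that $\ff_q[x;M]$ is atomic if and only if $q \in \Sigma$.
		\item Let $w(F)$ be the number of roots of unity in $F$. For every set $W$ of pairs of integers there is an atomic torsion-free monoid $M$ of rank at most $2$ such that, for every finitely generated field $F$, the algebra $F[x;M]$ is atomic if and only if $(\ch F, w(F)) \in W$.
	\end{enumerate}
\end{maintheorem*}

For instance, atomicity in all positive characteristics does not imply atomicity in characteristic zero, nor conversely. Atomicity also neither ascends nor descends along $\qq \subset \qq(i)$ or along any proper extension of finite fields.

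The main difficulty is to factor \emph{all} elements of $F[x;M]$ over some fields while keeping one element unfactorable over the others. In Section~\ref{sec:tests} we give a construction that reduces this task to a problem about the supports of divisors of polynomials in one variable. It combines the device of adjoining a new common divisor to a set, used in~\cite{mR93} and~\cite[Section~3]{CG19}, with the use of new denominators, which goes back to A.~Grams~\cite{aG74} and is developed in~\cite{GR23}. Section~\ref{sec:ladders} provides a lemma that lets us impose many conditions on supports independently. The three parts of the Main Theorem are then proved in Sections~\ref{sec:char}, \ref{sec:finite}, and~\ref{sec:roots}.

\section{Background}

\subsection{General Notation}
We write $\nn$ for the positive integers, $\nn_0$ for $\nn \cup \{0\}$, and $\pp$ for the primes. We set $\ldb a,b \rdb := \{n \in \zz \mid a \le n \le b\}$, and $v_r$ denotes the $r$-adic valuation. Sums and scalar multiples of subsets of $\rr$ are formed elementwise.

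For a field $F$, let $\mu(F)$ be its group of roots of unity, let $w(F) := |\mu(F)|$, and let $F_0$ be the algebraic closure in $F$ of the prime field. A monic divisor in $F[z]$ of a nonzero polynomial over $F_0$ has its coefficients in $F_0$. If $F$ is finitely generated, then $F_0$ is a finite field or a number field. We write $\zeta_m$ for a primitive $m^{\text{th}}$ root of unity.

\subsection{Atomic Monoids}
All the monoids we construct are additive submonoids of $\rr_{\ge 0}$. The \emph{rank} of such a monoid $M$ is the dimension of its $\qq$-span, and $M$ is a \emph{Puiseux monoid} if $M \subseteq \qq_{\ge 0}$. An \emph{atom} is a nonzero element that is not a sum of two nonzero elements, and $M$ is \emph{atomic} if it is generated by its atoms.

\subsection{Monoid Algebras}
We view $F[x;M]$ inside the group algebra $F[x;\rr]$. For nonzero $f \in F[x;\rr]$, the set of exponents of $f$ is denoted by $\supp f$, its minimum by $\ord f$, and its maximum by $\deg f$. Both $\ord$ and $\deg$ are additive, so the units of $F[x;M]$ are the nonzero constants and the divisors of monomials are monomials. A nonconstant element of $F[x;M]$ is \emph{non-atomic} if it is not a product of irreducibles, and $F[x;M]$ is \emph{atomic} if it has no such element.

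Unless a ring is specified, divisibility refers to $F[x;\rr]$. For a subgroup $H$ of $\rr$, two elements of $F[x;H]$ divide one another in $F[x;\rr]$ only if they do so in $F[x;H]$, as one sees by sorting terms into cosets of $H$. In particular, for polynomials in $x^{1/N}$ with nonzero constant terms this is ordinary divisibility. If $H \subseteq \qq$, then $F[x;H]$ is a directed union of principal ideal domains, so its finitely generated ideals are principal.

We need two classical facts. The first holds because $\alpha^{[L(\beta):L]}$ is the $R^{\text{th}}$ power of the norm of $\beta$. The second is a case of Zsigmondy's theorem~\cite{kZ92}.

\begin{lemma} \label{lem:known} \hfill
	\begin{enumerate}
		\item Let $L$ be a field, and suppose that $\beta^R = \alpha \in L^\times$. If $[L(\beta):L]$ is coprime to~$R$, then $\alpha$ is an $R^{\text{th}}$ power in $L$.
		\item For each $p \in \pp$ and each integer $n > 6$, there is a prime modulo which $p$ has order exactly $n$.
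	\end{enumerate}
\end{lemma}

\section{Monoids Built from Divisibility Tests}
\label{sec:tests}

In this section we build atomic monoids whose algebras are governed by a prescribed list of supports. Let $A$ be a finite subset of $\qq_{\ge 0}$ containing $0$. We call $A$ a \emph{pattern} if $\max A > 0$, and we say that $g \in F[x;\rr]$ has \emph{shape} $A$ if
\[
	\{0, \max A\} \subseteq \supp g \subseteq A.
\]
A product of elements of shapes $A$ and $A'$ has shape $A + A'$.

\begin{definition}
	A \emph{test} consists of a group $H$ with $\zz \subseteq H \subseteq \qq$, a sequence $(A_i)_{i \in \nn}$ of patterns in $H$ called \emph{steps}, and a possibly empty set of patterns in $H$ called \emph{exits}, such that $\sum_i \max A_i \le 1/4$ and $\max E \le 1/4$ for each exit $E$. The test is \emph{thin} if $v_r$ is bounded below on $H$ for all but finitely many primes $r$.
\end{definition}

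For a finite set $I \subset \nn$ we put $A_I := \sum_{i \in I} A_i$, with $A_\emptyset = \{0\}$.

\begin{definition}
	Let $T$ be a test and $F$ a field. We say that $T$ \emph{obstructs} $F$ if the following conditions hold over $F$ for every finite set $I \subset \nn$:
	\begin{enumerate}
		\item[(O1)] $1-x$ has no divisor of shape $E + A_I$ with $E$ an exit;
		\item[(O2)] if $\gamma$ is a divisor of $1-x$ of shape $A_I$, then $(1-x)/\gamma$ has a divisor of shape $A_i$ for some $i \notin I$.
	\end{enumerate}
	An element $u \in F[x;H]$ of order $0$ \emph{follows} $T$ if there are pairwise disjoint nonempty finite sets $I_1, I_2, \dots$ and elements $\gamma_n$ of shape $A_{I_n}$ such that $\gamma_1 \cdots \gamma_n$ divides $u$ for all $n$. We say that $T$ \emph{spares} $F$ if every $u$ that follows $T$ has divisors of shape $E$ for exits $E$ with $\max E$ arbitrarily small.
\end{definition}

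We now associate a monoid to a nonempty countable family $\mathcal{T}$ of tests. To each test we attach parameters $a, b_1, b_2, \dots$. For each \emph{level} $n \in \nn$ we take further parameters, called \emph{cut parameters}: two for each test, one for each exit of each test, and one for each pair of not necessarily distinct tests. List all the parameters as $t_1, t_2, \dots$ so that $a, b_1, b_2, \dots$ appear in this order for each test, and a cut parameter of level $n$ appears after the parameter $b_n$ of each test it involves. This is possible because each parameter has finitely many required predecessors. Their real values will be chosen shortly.

If $a = t_k$, then we say that the test \emph{begins at} $k$ and we set $\sigma := 2^{-k}$. Until Theorem~\ref{thm:construction}, we multiply its group, steps, and exits by $\sigma$, so that $1 - x^\sigma$ takes the place of $1-x$. For nonnegative $\lambda \in H$ put $H_\lambda := H \cap [0,\lambda]$, and note that
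\begin{equation} \label{eq:intervals}
	H_\lambda + \{0,\epsilon\} = H_\lambda + H_\epsilon = H_{\lambda + \epsilon} \quad \text{for all } \epsilon \in H_\lambda.
\end{equation}
Writing $b_I := \sum_{i \in I} b_i$, define
\[
	B_n := b_n + A_n \ \ (n \in \nn), \qquad C_n := a - b_{\ldb 1,n \rdb} + H_{\sigma - \max A_{\ldb 1,n \rdb}} \ \ (n \in \nn_0).
\]
Each $C_n$ has length at least $3\sigma/4$, and so $C_{n-1} = B_n + C_n$ by~\eqref{eq:intervals}. The \emph{cuts} of level $n \in \nn$ are the following pairs $(X,Y)$, one for each cut parameter:
\begin{enumerate}
	\item[(C1)] $(\{0\}, \, C_n \setminus \{\min C_n\})$ and $(\{0\}, \, C_n \setminus \{\max C_n\})$;
	\item[(C2)] $(E, \, \{y \in C_n \mid y \le \max C_n - \max E\})$, where $E$ is an exit of the test;
	\item[(C3)] $(\{0\}, \, C_n + C'_n)$, where $C_n$ and $C'_n$ belong to two possibly equal tests.
\end{enumerate}
The \emph{blocks} are the sets $B_n$, the sets $C_n$, and the two sets $c + X$ and $Y - c$ for each cut $(X,Y)$ with parameter $c$. Let $M$ be the monoid generated by the union of all the blocks.

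We choose the values of the parameters recursively, in $\qq$ if all the tests are thin and in $\sqrt{2}\,\qq$ otherwise. According as $t_k$ is some $a$, some $b_i$, or the parameter of a cut $(X,Y)$, we take it in the interval
\[
	(5 \cdot 10^k, \, 6 \cdot 10^k), \qquad (2^{-k-1}, \, 2^{-k}), \qquad \text{or} \qquad \big(\tfrac13 \inf Y, \, \tfrac23 \inf Y\big).
\]
Let $G_k$ be the group generated by $t_1, \dots, t_{k-1}$ and the groups of the tests that begin at or before $k$. We also require that
\begin{equation} \label{eq:generic}
	m t_k \notin G_k \quad \text{for all } m \in \ldb 1, \, 2^{k+3} 10^{k+1} \rdb.
\end{equation}
In the thin case some $v_r$ is bounded below on $G_k$, and it suffices to make $v_r(t_k)$ negative enough. In the other case the same argument applies to the coefficient of~$\sqrt{2}$. With these choices all blocks consist of positive numbers. Moreover, if a block involves a test beginning at $k$ and is not one of the $B_n$, then its elements exceed~$10^k$.

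Each block is given as an integer combination of parameters plus a subset of the sum of the groups of the tests it involves. The sequence $(\theta_j)$ of coefficients of the $t_j$ is the \emph{type} of the block, and the largest $j$ with $\theta_j \neq 0$ is its \emph{index}. We always have $|\theta_j| \le 2$, and if $\theta_j \ne 0$, then the elements of the block exceed $2^{-j-1}$. If $t_j$ is some~$a$, then $C_0$ is the only block of index $j$. Otherwise there are two blocks of index $j$, one with $\theta_j = 1$ and one with $\theta_j = -1$.

A \emph{representation} of $y \in M$ is an expression of $y$ as a sum of elements of specified blocks, and its \emph{type} is the sum of their types. If a representation uses two different blocks of index~$j$, then we can \emph{merge} a summand from each: their sum lies in $C_{n-1}$, in $C_n$, or in $C_n + C'_n$, so they can be replaced by one or two summands of smaller index. Merging preserves the type, and it can be repeated only finitely many times.

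\begin{lemma} \label{lem:homogeneous}
	Let $k \in \nn$ and $e \in \{0,1\}$. Let $f \in F[x;M]$ be nonzero with $\deg f \le 10^{k+1}$, and suppose that each exponent of $f$ has a representation with $\theta_k = e$ that uses only blocks of index at most $k$. Let $f = g_1 \cdots g_n$ in $F[x;M]$, and fix a representation of each exponent of each $g_s$. Then, for every $j \ge k$, the entry $\theta_j$ takes a single value $\theta_j(g_s)$ on the exponents of $g_s$. Moreover, $\sum_s \theta_k(g_s) = e$, and $\sum_s \theta_j(g_s) = 0$ for $j > k$.
\end{lemma}

\begin{proof}
	Consider the given representations of the exponents of $f$, together with all representations obtained by adding one exponent from each $g_s$. They represent numbers not exceeding $10^{k+1}$.

	Let $j \ge k$ be such that all tests involved in these representations begin at or before~$j$. We claim that two of them representing the same number have the same entry $\theta_j$. If not, let $i \ge j$ be the last position where their types differ, and let $m$ be the difference there. Then $m t_i \in G_i$. Each representation has at most $2^{i+1}10^{k+1}$ summands with $\theta_i \neq 0$, so $|m| \le 2^{i+3}10^{k+1}$. This contradicts~\eqref{eq:generic}.

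	Let $g_s^+$ be the sum of the terms of $g_s$ on which $\theta_j$ is largest. By the claim, no exponent of the nonzero product $g_1^+ \cdots g_n^+$ arises from a choice of terms outside the $g_s^+$, so its exponents are exponents of $f$. Hence the largest values of $\theta_j$ add up to the value of $\theta_j$ on the exponents of $f$. The same holds for the smallest values, and this proves the lemma for our $j$.

	It remains to show that no test beginning after $k$ is involved. By their size, the only blocks of such a test that could occur are the $B_i$. If some do occur, let $j$ be the largest of their indices. The argument above applies to $j$, and $j > k$. However, the only occurring block with $\theta_j \neq 0$ has $\theta_j = 1$, which contradicts $\sum_s \theta_j(g_s) = 0$.
\end{proof}

\begin{prop} \label{prop:obstruct}
	If some test in $\mathcal{T}$ obstructs $F$, then $F[x;M]$ is not atomic.
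\end{prop}

\begin{proof}
	Let the test begin at $k$, and set $f := x^a(1-x^\sigma)$. Let $\mathcal{B}$ be the set of all elements $x^{a - b_I}(1-x^\sigma)/\gamma$, where $I$ is finite and $\gamma$ is a divisor of $1 - x^\sigma$ of shape $A_I$. For $I \subseteq \ldb 1,N \rdb$ we have
	\begin{equation} \label{eq:cofactor}
		a - b_I + H_{\sigma - \max A_I} = C_N + \sum_{i \in \ldb 1,N \rdb \setminus I} B_i,
	\end{equation}
	so $\mathcal{B} \subseteq F[x;M]$. By (O2), each member of $\mathcal{B}$ is the product of an element supported on some $B_i$ and another member of $\mathcal{B}$. Thus no member of $\mathcal{B}$ is irreducible, and it suffices to show that every factorization $f = g_1 \cdots g_n$ in $F[x;M]$ has a factor in $\mathcal{B}$.

	Apply Lemma~\ref{lem:homogeneous} with $e = 1$. Choose one exponent of each $g_s$ and add their representations. We obtain a representation of a number at most $a + \sigma$, with $\theta_k = 1$ and $\theta_j = 0$ for $j > k$. Merge at indices greater than $k$ for as long as possible. No such index survives, since the largest one would have a nonzero entry. What remains is one summand from $C_0$ and summands of index less than $k$. The latter exceed $2^{-k} = \sigma$, so there are none. Undoing the merges, we find that for some $N$ the chosen exponents use exactly the following blocks of our test, each once: $B_1, \dots, B_N$, and either $C_N$ or the two blocks of a cut of level $N$ of kind (C1) or (C2).
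	\smallskip

	\noindent CASE~1: $\theta_j(g_s) \neq 0$ for some $s$ and some cut parameter $c = t_j$ with $j > k$. We may assume that $\theta_j(g_1) > 0$. Let $(X,Y)$ be this cut and $N$ its level. For every choice of exponents, that of $g_1$ uses $c + X$ but not $Y - c$. The blocks $B_i$ it uses are determined by its type. So there is a partition $\ldb 1,N \rdb = I \sqcup J$ with
	\[
		\supp g_1 \subseteq c + b_I + X + A_I \quad \text{and} \quad \supp (f/g_1) \subseteq Y - c + b_J + A_J.
	\]
	For a cut of kind (C1), the sum of these two sets misses $a$ or $a + \sigma$, which is impossible. For a cut of kind (C2), their minima add up to $a$ and their maxima to $a + \sigma$. Then $x^{-c-b_I}g_1$ has shape $E + A_I$, contrary to (O1). So this case does not occur.
	\smallskip

	\noindent CASE~2: all such entries vanish. Then the two blocks of a cut are always used by the same factor. Exactly one factor, say $g_n$, has $\theta_k = 1$, and the others use only blocks $B_i$. Hence $f/g_n = x^{b_I}\gamma$ with $\supp \gamma \subseteq A_I$ for some $I$, and $\supp g_n$ lies in the set~\eqref{eq:cofactor}. Comparing orders and degrees shows that $\gamma$ has shape $A_I$, and so $g_n \in \mathcal{B}$.
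\end{proof}

\begin{prop} \label{prop:spare}
	The monoid $M$ is atomic. If every test in $\mathcal{T}$ spares $F$, then $F[x;M]$ is atomic.
\end{prop}

\begin{proof}
	Suppose that $F[x;M]$ is not atomic, and let $\kappa$ be the infimum of the degrees of its non-atomic elements. Take a non-atomic $f_0$ with $\deg f_0 < \kappa + 1$. A non-atomic element is reducible, and each of its factorizations has a non-atomic factor. So we can write $f_{n-1} = g_n f_n$ in $F[x;M]$ for all $n \in \nn$, with $g_n$ nonconstant and $f_n$ non-atomic. Then $\sum_n \deg g_n < 1$, and no $f_n$ is a product of two elements of $F[x;M]$ of degree greater than $1$. Consequently,
	\begin{equation} \label{eq:no cut}
		f_n \neq gh \ \text{ if } \supp g \subseteq X \text{ and } \supp h \subseteq Y + M \text{ for a cut } (X,Y),
	\end{equation}
	because $(x^c g)(x^{-c}h)$ would be such a product.
	\smallskip

	\noindent \textit{Claim 1.} After discarding finitely many initial terms and renumbering, there are a test $T \in \mathcal{T}$ and pairwise disjoint nonempty finite sets $I_n$ such that, for each $n \in \nn$, we have $g_n = x^{b_{I_n}} \gamma_n$ with $\supp \gamma_n \subseteq A_{I_n}$, and $\supp f_n \subseteq C_N + M$ for all large $N$.
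	\smallskip

	\noindent \textit{Proof of Claim 1.} Fix $k$ so large that Lemma~\ref{lem:homogeneous} applies to $f_0$ with $e=0$. Fix representations of the exponents of all the $g_s$. Since $\deg g_s < 1$, they use only blocks of the form $B_i$. By the lemma, applied to $f_0 = g_1 \cdots g_n f_n$, the representations of the exponents of $f_n$ have $\theta_j = -\sum_{s \le n} \theta_j(g_s)$ for $j \ge k$. This entry vanishes when $t_j$ is a cut parameter. So after merging we may assume that these representations use no block of a cut of index at least $k$. It follows that if a block $B_i$ of index $j \ge k$ has $\sum_{s \le n}\theta_j(g_s) = m$, then every exponent of $f_n$ has at least $m$ summands from the blocks $C_0, C_1, \dots$ of the same test.

	Recall that $C_i \subseteq C_N + M$ for $i \le N$. If some such $m$ were at least $2$, or if $m$ were positive for blocks of two different tests, then $\supp f_n \subseteq C_N + C'_N + M$ for large $N$. This contradicts~\eqref{eq:no cut} for a cut of kind (C3). So the blocks of index at least $k$ used by the $g_s$ belong to one test, and each is used by just one $g_s$, once in every exponent. Finally, $\deg g_n \le 2^{-k}$ for large $n$, and then $g_n$ uses no block of index less than $k$. The claim follows.
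	\smallskip

	\noindent \textit{Claim 2.} Each $\gamma_n$ has shape $A_{I_n}$.
	\smallskip

	\noindent \textit{Proof of Claim 2.} Put $\epsilon := \max A_{I_n}$. If $0 \notin \supp \gamma_n$, then $\supp \gamma_n + C_N \subseteq \{0,\epsilon\} + Y$ for $Y = C_N \setminus \{\min C_N\}$. If $\epsilon \notin \supp \gamma_n$, then the same holds for $Y = C_N \setminus \{\max C_N\}$. Since $b_{I_n} + \{0,\epsilon\} \subseteq M$, in either case $\supp f_{n-1} \subseteq Y + M$ for large $N$. This contradicts~\eqref{eq:no cut}, and the claim is proved.
	\smallskip

	Put $\Gamma_n := \gamma_2 \cdots \gamma_n$. Call a nonempty sum of terms of $f_1$ a \emph{piece} if its exponents lie in one coset of $H$, and let $\mathcal{P}$ be the set of pieces divisible by every $\Gamma_n$. There are finitely many pieces, so we can fix $n \ge 2$ such that each piece divisible by $\Gamma_n$ lies in~$\mathcal{P}$. Put $I := I_2 \cup \dots \cup I_n$, so that $f_1 = x^{b_I}\Gamma_n f_n$.

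	Cover $\supp f_n$ by finitely many sets $y + C_N$ with $y \in M$. If a term of $f_n$ has its exponent in $y + C_N$, then its product with $x^{b_I}\Gamma_n$ is supported on
	\[
		y + b_I + H_{\max A_I} + C_N = y + b_I + \{0, \max A_I\} + C_N \subseteq C_N + M.
	\]
	This set is a translate of some $H_\lambda$, and the union of two such translates that meet is again such a translate. Grouping terms, we get $f_1 = h_1 + \dots + h_m$, where each $h_s$ is a nonzero multiple of $\Gamma_n$ supported on a translate $V_s \subseteq C_N + M$ of some $H_\lambda$, and the sets $V_s$ are pairwise disjoint. In particular, each $h_s$ is a piece and lies in $\mathcal{P}$.

	Shift the members of $\mathcal{P}$ into $F[x;H]$ by monomials, and let $u$ be a generator of order $0$ of the ideal they generate. Every $\Gamma_i$ divides $u$, so $u$ follows $T$. Put $\epsilon := \deg \gamma_1$, and suppose that $u$ has a divisor $g$ of shape $E$, where $E$ is an exit with $\delta := \max E \le \epsilon$. Then $g$ divides each $h_s$. Comparing orders and degrees and using~\eqref{eq:intervals}, we get
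	\[
		\supp (\gamma_1 h_s/g) \subseteq V_s + H_{\epsilon - \delta} \subseteq C_N + H_{\epsilon - \delta} + M = Y + \{0,\epsilon\} + M,
	\]
	where $(E,Y)$ is the cut of level $N$ given by $E$. As $f_0 = x^{b_{I_1}}\gamma_1 f_1$ and $b_{I_1} + \{0,\epsilon\} \subseteq M$, it follows that $\supp(f_0/g) \subseteq Y + M$, contrary to~\eqref{eq:no cut}. Hence $T$ does not spare $F$.

	Finally, if $M$ were not atomic, then $F[x;M]$ would contain non-atomic monomials. We could then run the argument up to Claim~2 with $\kappa$ the infimum of their degrees and $f_0$ a monomial. Each $\gamma_n$ would be a monomial, which contradicts Claim~2.
\end{proof}

Propositions~\ref{prop:obstruct} and~\ref{prop:spare} give the following theorem. For the empty family one takes $M = \nn_0$.

\begin{theorem} \label{thm:construction}
	For every countable family $\mathcal{T}$ of tests there is an atomic submonoid $M$ of $\rr_{\ge 0}$ of rank at most $2$ such that the following hold for every field $F$.
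	\begin{enumerate}
		\item If some test in $\mathcal{T}$ obstructs $F$, then $F[x;M]$ is not atomic.
		\item If every test in $\mathcal{T}$ spares $F$, then $F[x;M]$ is atomic.
	\end{enumerate}
	If all the tests are thin, then $M$ can be taken to be a Puiseux monoid.
\end{theorem}

\section{Divisors with Lacunary Support}
\label{sec:ladders}

An element of shape $A + A'$ need not be a product of elements of shapes $A$ and $A'$. Here we show that it is one if it divides a given polynomial and the two patterns have very different scales.

A \emph{ladder} is a sequence $(R_s,d_s)_{s \in \nn}$ of pairs of positive integers, called \emph{rungs}, such that
\begin{equation} \label{eq:ladder}
	R_s > 2^{s+2} d_s^2 N_{s-1}, \quad \text{where } N_0 := 1 \text{ and } N_s := R_1 \cdots R_s.
\end{equation}
We call $R_s$ the \emph{ratio} of rung $s$, and we put $z_s := x^{1/N_s}$ and $H := \bigcup_s \frac{1}{N_s}\zz$. A \emph{pattern on rung $s$} is a pattern $P/N_s$ with $P \subseteq \ldb 0,d_s \rdb$. A test with group $H$ is \emph{built on the ladder} if each step and each exit is a sum of patterns on distinct rungs, and a rung used by a step is used by no other step and no exit. Since $d_s/N_s < 2^{-s-2}$, the size conditions in the definition of a test hold automatically. The test is thin if all but finitely many primes divide only finitely many ratios.

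Let $u \in F[x;H]$ have order $0$. We say that rung $s$ is \emph{high} for $u$ if $u \in F[z_{s-1}]$ and $\deg u \le 2^s$. All but finitely many rungs are high for $u$, and every rung is high for $1-x$.

\begin{lemma} \label{lem:splitting}
	Suppose that $\gamma$ divides $u$ and that its shape is a sum of patterns on distinct rungs that are high for $u$. Then $\gamma$ is a product of elements having these patterns as shapes.
\end{lemma}

\begin{proof}
	Let $s$ be the last of the rungs, and write $z$, $R$, and $d$ for $z_s$, $R_s$, and $d_s$. Then $u = v(z^R)$ for a polynomial $v$ of degree at most $D := 2^s N_{s-1}$. The exponents of $z$ in $\gamma$ are congruent modulo $R$ to elements of $\ldb 0,d \rdb$. So we can write $\gamma = \gamma' g$, where $\gamma' \in F[z^R]$ and $g = \sum_{i=0}^d z^i g_i(z^R)$ with $\gcd(g_0, \dots, g_d) = 1$.

	Let $\alpha$ be a root of $v$ of multiplicity $m$ in an algebraic closure of $F$. Modulo $z^R - \alpha$, the polynomial $g$ is congruent to the nonzero polynomial $\sum_{i=0}^d g_i(\alpha)z^i$. Hence at most $d$ roots $\beta$ of $g$ satisfy $\beta^R = \alpha$. Let $\nu$ be the multiplicity of such a root in $z^R - \alpha$. If $\nu > d$, then the congruence shows that its multiplicity in $g$ is at most $d$. If $\nu \le d$, then this multiplicity is at most $md$ because $g$ divides $u$.

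	Thus $g$ has degree at most $d^2 D < R$ in $z$, and so the $g_i$ are constants. Then the exponents of $\gamma$ are exactly the sums of an exponent of $\gamma'$ and an exponent of $g$, and each arises in only one way. Therefore the shape of $g$ is the pattern on rung $s$, and the shape of $\gamma'$ is the sum of the other patterns. The lemma follows by induction.
\end{proof}

\begin{cor} \label{cor:splitting}
	Let $T$ be a test built on a ladder.
	\begin{enumerate}
		\item If no divisor of $1-x$ has an exit as its shape, then \emph{(O1)} holds.
		\item If $u$ follows $T$, then for infinitely many steps one can choose an element of each constituent pattern's shape in such a way that all finite products of the chosen elements divide $u$.
	\end{enumerate}
\end{cor}

We use this corollary without further mention. When we define a ladder, ratios that are not fully specified are taken large enough to satisfy~\eqref{eq:ladder}.

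\begin{example}
	Take a ladder with $d_s = 2$ whose ratios are powers of $3$. The number of real roots of an element of $\rr[x;H]$ of order $0$, counted with multiplicity, does not depend on the variable $z_s$ in which it is written.

	First take the steps $\{0,1\}/N_i$ and no exits. This test obstructs $\cc$, since nonconstant complex polynomials have linear factors. It spares $\rr$, since an element following it would have infinitely many real roots.

	Next take the steps $\{0,1,2\}/N_{3i}$ and the exits $\{0,1\}/N_{3i-2} + \{0,1\}/N_{3i-1}$. This test spares $\cc$. It obstructs $\rr$, since $1-x$ has only one real root and every real polynomial of degree at least $2$ has a real quadratic factor.

	By Theorem~\ref{thm:construction}, the atomicity of the algebra of a Puiseux monoid neither ascends nor descends along $\rr \subset \cc$.
\end{example}

\section{Non-atomic Monoid Algebras of Prescribed Characteristics}
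\label{sec:char}

Our aim in this section is to find, for each characteristic, a thin test that obstructs the fields of that characteristic and spares all others. We use the following classical polynomials, which are related to Singer's difference sets~\cite{jS38}. For a prime power $Q$ and an integer $r \ge 3$, put
\[
	\tau_{Q,r}(z) := \sum_{j=0}^{r-1} z^{(Q^j-1)/(Q-1)} \quad \text{and} \quad n := \frac{Q^r-1}{Q-1}.
\]
If $Q$ is a power of the characteristic, then $z\,\tau_{Q,r}^Q = \tau_{Q,r} - 1 + z^n$, and so
\begin{equation} \label{eq:Singer}
	\tau_{Q,r}(z) \ \text{ divides } \ z^n - 1.
\end{equation}

\subsection{Characteristic Zero}
For $\ell \in \pp$ and $\delta \in \nn$, we define an \emph{$(\ell,\delta)$-rung} in position $s$ as follows. Choose a power $Q > \delta$ of $\ell$ and a prime $r > N_{s-1} + \delta + 1$. Let $\tau := \tau_{Q,r}$, let $n$ be as above, and let $d := (n-1)/Q$ be the degree of $\tau$. Set $d_s := \delta d$, and let $R_s$ be the product of $n$ and a large prime exceeding $n$. The patterns of this rung are the sets $P_e/N_s$ for $e \in \ldb 1,\delta \rdb$, where $P_e$ is the sum of $e$ copies of the support of $\tau$.

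Modulo a prime factor of $n$ the order of $Q$ is $1$ or $r$, and in the first case the prime is $r$. So every prime factor of $R_s$ is at least $r$, and exceeds both $N_{s-1}$ and $\delta$.

\begin{lemma} \label{lem:exit rung}
	Let $s$ be an $(\ell,\delta)$-rung.
	\begin{enumerate}
		\item In characteristic $0$, no divisor of $1-x$ has shape $P_e/N_s$ with $e \in \ldb 1,\delta \rdb$.
		\item Let $\ch F = \ell$, and let $s$ be high for $u$. If $u$, as a polynomial in $z_s$, has a root of degree at most $\delta$ over $F$, then $u$ has a divisor of shape $P_e/N_s$ for some $e \in \ldb 1,\delta \rdb$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Let $g$ be a monic divisor of $z^{N_s} - 1$ of shape $P_e$. The automorphism of $\qq(\zeta_{N_s})$ that inverts the roots of unity takes $g$ to a multiple of its reciprocal polynomial. So if $y$ is an exponent of $g$, then so is $ed - y$. Each element of $P_e$ has $r-1$ digits in base $Q$, and they satisfy $e \ge y_0 \ge \dots \ge y_{r-2} \ge 0$. The digits of $ed - y$ are the $e - y_j$. Hence all the $y_j$ are equal, and $g$ is a nonconstant polynomial in $z^d$. Its roots are then stable under multiplication by $\zeta_d$, which forces $d \mid N_s$. This is impossible, because $d$ is coprime to $R_s$ and $d \ge r - 1 > N_{s-1}$.

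	(2) Write $u = v(z^{R_s})$ with $z = z_s$. Let $\beta$ be the given root, and put $\alpha := \beta^{R_s}$ and $e := [F(\alpha):F] \le \delta$. By Lemma~\ref{lem:known}(1), $\alpha = \rho^{R_s}$ for some $\rho \in F(\alpha)$. By~\eqref{eq:Singer}, $\tau(z/\rho)$ divides $z^{R_s} - \alpha$. Now take norms from $F(\alpha)[z]$ to $F[z]$. The norm of $\tau(z/\rho)$ has shape $P_e$ in $z$. The norm of $z^{R_s} - \alpha$ is the minimal polynomial of $\alpha$ evaluated at $z^{R_s}$, and this divides $u$.
\end{proof}

\begin{prop} \label{prop:char 0}
	There is a thin test that obstructs every field of characteristic $0$ and spares every other field.
\end{prop}

\begin{proof}
	Let $(\delta_i)$ be a sequence in which each positive integer appears infinitely often. We build a ladder in rounds. Round $i$ has an $(\ell,\delta_i)$-rung for each of the first $i$ primes~$\ell$, and all the patterns of these rungs are exits. It ends with a rung $s$ of prime ratio with $d_s = \delta_i$, and we set $A_i := \ldb 0,\delta_i \rdb/N_s$. The ratios are pairwise coprime, so the test is thin.

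	Let $\ch F = 0$. Lemma~\ref{lem:exit rung}(1) gives (O1). If $\gamma$ is as in (O2), then $(1-x)/\gamma$ is a nonconstant polynomial in some $z_s$. Let $\omega$ be one of its roots, so that $\omega^{N_s} = 1$. Choose $i \notin I$ with $\delta_i = [F(\omega):F]$ such that the last rung $s'$ of round $i$ exceeds $s$. Since $N_{s'}/N_s$ is coprime to $N_s$, some power $\beta$ of $\omega$ satisfies $\beta^{N_{s'}/N_s} = \omega$. Then $F(\beta) = F(\omega)$, and the minimal polynomial of $\beta$, evaluated at $z_{s'}$, is a divisor of $(1-x)/\gamma$ of shape $A_i$. So the test obstructs $F$.

	Let $\ch F = \ell$, and let $u$ follow the test. Then $u$ has a divisor of shape $A_i$ for infinitely many $i$. For large such $i$, powers of a root of this divisor give roots of $u$ of degree at most $\delta_i$ in all the variables of round $i$. By Lemma~\ref{lem:exit rung}(2), $u$ has a divisor whose shape is an exit of that round. So the test spares $F$.
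\end{proof}

\subsection{Positive Characteristic}
Fix $p \in \pp$. To define a \emph{$p$-rung} in position $s$, first choose a power $e_s$ of $p$ with $e_s > 2^{s+3}N_{s-1}$, and put $D_s := 2^s N_{s-1} e_s$. Then choose $d_s$ and an integer $n_s$ prime to $p$ with $d_s^2 \le 2n_s$, and set $R_s := e_s n_s$. Inequality~\eqref{eq:ladder} holds. If $s$ is high for $u$, then
\begin{equation} \label{eq:few fibers}
	u = v(z_s^{n_s}) \ \text{ for a polynomial $v$ of degree at most } D_s.
\end{equation}
As in~\cite[Sections~4 and~5]{CG19}, the Frobenius map provides an unlimited supply of divisors.

\begin{lemma} \label{lem:Frobenius}
	Let $\ch F = p$, and consider a test built on a ladder of $p$-rungs. Suppose that, for each pattern on a rung $s$ occurring in a step, $1-x$ has a divisor of that shape and every such divisor is separable in $z_s$. Then \emph{(O2)} holds.
\end{lemma}

\begin{proof}
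	Since $1 - x = (1-x^{1/e_s})^{e_s}$, a divisor of $1-x$ that is separable in $z_s$ divides $1 - x^{1/e_s}$. Let $S$ be a nonempty finite set of rungs and $e := \max_{s \in S} e_s$. Then $\prod_{s \in S}(1-x^{1/e_s})$ is the power of $1 - x^{1/e}$ with exponent $\sum_{s \in S} e/e_s < e$, so it divides $1-x$. Now split $\gamma$ by Lemma~\ref{lem:splitting}, take any $i \notin I$, and choose a divisor of $1-x$ for each pattern occurring in $A_i$. The product of these divisors with $\gamma$ divides $1-x$.
\end{proof}

A \emph{Singer rung} is a $p$-rung of the following kind. Choose a power $Q > 1$ of $p$ with
\[
	Q \equiv 1 \pmod{\ell^{\,9D_s}} \quad \text{for all primes } \ell \le s \text{ other than } p,
\]
and set $n_s := Q^2+Q+1$ and $d_s := Q+1$. Its pattern is $\{0,1,Q+1\}/N_s$. In characteristic $p$ this pattern satisfies the hypothesis of Lemma~\ref{lem:Frobenius}. Indeed, $\tau_{Q,3}(z_s)$ divides $1-x$ by~\eqref{eq:Singer}, and any $g = z^{Q+1} - bz - c$ with $c \neq 0$ is separable because $g - zg' = -c$.

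In other characteristics we bound the number of suitable roots of such a trinomial by means of an auxiliary polynomial with zeros of high multiplicity, in the spirit of Stepanov's method~\cite{sS69}.

\begin{lemma} \label{lem:trinomial}
	Let $\ch F \neq p$, and let $u \in F[x;H]$ have order $0$. Then $u$ has a divisor of shape $\{0,1,Q+1\}/N_s$ for only finitely many Singer rungs $s$.
\end{lemma}

\begin{proof}
	Suppose first that $\ch F = \ell > 0$. Let $s \ge \ell$ be a Singer rung that is high for~$u$, drop the subscript $s$, and put $L := \ell^{\,9D}$. Write $u = v(z^n)$ as in~\eqref{eq:few fibers}, and suppose that $g = z^{Q+1} - bz - c$ divides $u$, where $c \neq 0$. Let $\alpha$ be a root of $v$. We claim that $g$ and $z^n - \alpha$ have at most $3(Q-1)/L$ distinct common roots.

	Since $n = Q(Q+1) + 1$, a common root satisfies $z(bz+c)^Q = \alpha$. If $b = 0$, this determines it, and the claim holds. Otherwise put $U := z^{Q-1}$ and $V := (bz+c)^{Q-1}$. At a common root we have
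	\[
		Uz^2 - bz - c = 0 \quad \text{and} \quad bVz^2 + cVz - \alpha = 0,
	\]
	so the resultant of these two quadratic expressions, namely
	\[
		\Psi := (bcV - \alpha U)^2 - V(cU + b^2)(c^2V + b\alpha),
	\]
	vanishes there. As a polynomial in $z$, it has degree exactly $3(Q-1)$, owing to the term $-c^3UV^2$. Since $L$ is a power of $\ell$ dividing $Q-1$, the polynomials $U$, $V$, and $\Psi$ are polynomials in $z^L$. So $\Psi$ has at most $3(Q-1)/L$ distinct roots, as claimed.

	Because $n \equiv 3 \pmod{\ell^2}$, each root of $z^n - \alpha$ has multiplicity at most $3$. Counting the roots of $g$ with multiplicity, we reach the contradiction
	\[
		Q + 1 \le 3D \cdot \frac{3(Q-1)}{L} < Q.
	\]

	Now let $\ch F = 0$, and scale $u$ to be monic. Let $\mathcal{O}$ be the ring generated by $1/p$, the coefficients of $u$, and the inverse of its constant term. Let $\mathcal{O}'$ be the integral closure of $\mathcal{O}$ in $F$. A maximal ideal of $\mathcal{O}'$ lies over a maximal ideal of the finitely generated ring $\mathcal{O}$, so its residue field has positive characteristic different from $p$. Each monic divisor of $u$ of order $0$ has its coefficients in $\mathcal{O}'$, as does its cofactor, and its constant term is a unit of $\mathcal{O}'$. Thus it reduces to a divisor of the same shape, and the first case applies.
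\end{proof}

\begin{prop} \label{prop:char p}
	For each $p \in \pp$ there is a thin test that obstructs every field of characteristic $p$ and spares every other field.
\end{prop}

\begin{proof}
	Take a ladder of Singer rungs, with their patterns as steps and no exits. A prime $\ell \notin \{3,p\}$ does not divide $R_s$ for $s \ge \ell$, so the test is thin. It obstructs the fields of characteristic $p$ by Lemma~\ref{lem:Frobenius}. Over any other field, no element follows it by Lemma~\ref{lem:trinomial}.
\end{proof}

\begin{theorem} \label{thm:char}
	For every $\Pi \subseteq \pp \cup \{0\}$ there is an atomic Puiseux monoid $M$ such that, for every field $F$, the algebra $F[x;M]$ is atomic if and only if $\ch F \in \Pi$.
\end{theorem}

\begin{proof}
	Apply Theorem~\ref{thm:construction} to the tests given by Propositions~\ref{prop:char 0} and~\ref{prop:char p} for the characteristics outside $\Pi$.
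\end{proof}

\section{Non-atomic Monoid Algebras over Prescribed Finite Fields}
\label{sec:finite}

We now isolate a single finite field $\ff_q$, where $q = p^k$. This takes two more kinds of $p$-rungs. A \emph{linear rung} has $n_s = d_s = 1$ and pattern $\{0,1\}/N_s$. For $j \in \nn$, a \emph{rung for $\ff_{p^j}$} is obtained by choosing a prime $d_s > \max\{D_s,k\}$ and, by Lemma~\ref{lem:known}(2), a prime $m$ modulo which $p$ has order $jd_s$. Then $m > d_s$, and we set $n_s := m^2$. The pattern of this rung is $\ldb 0,d_s \rdb/N_s$.

\begin{lemma} \label{lem:subfield}
	Let $\ch F = p$, and let $s$ be a rung for $\ff_{p^j}$ that is high for $u$.
	\begin{enumerate}
		\item If $\ff_{p^j} \subseteq F$ and $u$, as a polynomial in $z_s$, has a root in $F$, then $u$ has a divisor of shape $\ldb 0,d_s \rdb/N_s$.
		\item Let $F_0 = \ff_{p^h}$ with $h \mid k$. If $u$ has a divisor $g$ of shape $\ldb 0,d_s \rdb/N_s$, then $j \mid h$ and $g$ is separable in $z_s$.
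	\end{enumerate}
\end{lemma}

\begin{proof}
	Drop the subscript $s$, and write $u = v(z^n)$ as in~\eqref{eq:few fibers}.

	(1) The minimal polynomial $\phi$ of $\zeta_m$ over $\ff_{p^j}$ has degree $d$. If $\beta \in F$ is a root of $u$, then $\phi(z/\beta)$ divides $z^n - \beta^n$, which divides $u$.

	(2) We have $d > \deg v$, and $z^n - \alpha$ is separable for each root $\alpha$ of $v$. So two distinct roots of $g$ have the same $n^{\text{th}}$ power $\alpha$. They have degree at most $d < m$ over $F(\alpha)$, and so $\alpha = \rho^n$ for some $\rho \in F(\alpha)$ by Lemma~\ref{lem:known}(1). One of the two roots, say $\beta$, differs from $\rho$. Then $\beta/\rho$ is a nontrivial $n^{\text{th}}$ root of unity in $F(\beta)$, whence $\zeta_m \in F(\beta)$. Therefore
	\[
		d \ge [F(\beta):F] \ge [F(\zeta_m):F] = [F_0(\zeta_m):F_0] = \frac{jd}{\gcd(j,h)}.
	\]
	It follows that $j \mid h$ and that equality holds throughout. Thus $g$ is irreducible and $F(\beta) = F(\zeta_m)$ is separable over $F$.
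\end{proof}

\begin{prop} \label{prop:finite field}
	For each prime power $q$ there is a thin test that obstructs every field $F$ with $F_0 \cong \ff_q$ and spares every other field.
\end{prop}

\begin{proof}
	Round $i$ of the ladder starts with a rung for $\ff_{p^j}$ for each $j \le i$ with $j \nmid k$, and the pattern of each of these rungs is an exit. Then come a Singer rung, a rung for $\ff_q$, and a linear rung. The step $A_i$ is the sum of these last three patterns. Each prime other than $3$ and $p$ divides only finitely many ratios, so the test is thin.

	Let $F_0 \cong \ff_q$. Lemma~\ref{lem:subfield}(2), applied to $1-x$, gives (O1). Both parts of that lemma show that the rungs for $\ff_q$ satisfy the hypothesis of Lemma~\ref{lem:Frobenius}, and so do the Singer rungs and the linear rungs. Hence (O2) holds.

	Now let $F_0 \not\cong \ff_q$, and let $u$ follow the test. By Lemma~\ref{lem:trinomial}, $\ch F = p$. By Lemma~\ref{lem:subfield}(2), applied to the rungs for $\ff_q$, the field $F_0$ is not a proper subfield of $\ff_q$. So $F$ contains $\ff_{p^j}$ for some $j \nmid k$. The linear rungs show that $u$ has a root in $F$ as a polynomial in $z_s$ for infinitely many $s$, and hence for all large $s$. By Lemma~\ref{lem:subfield}(1), $u$ has divisors whose shapes are exits from all sufficiently late rounds.
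\end{proof}

Propositions~\ref{prop:char 0}, \ref{prop:char p}, and~\ref{prop:finite field} can be combined in Theorem~\ref{thm:construction}. This gives the following result, which contains part~(2) of the Main Theorem.

\begin{theorem} \label{thm:finite}
	Let $\Pi'$ be a set of characteristics and $\Sigma'$ a set of prime powers. There is an atomic Puiseux monoid $M$ such that, for every field $F$, the algebra $F[x;M]$ fails to be atomic if and only if $\ch F \in \Pi'$ or $|F_0| \in \Sigma'$.
\end{theorem}

\begin{cor}
	For each prime power $q$ there are atomic Puiseux monoids $M$ and $M'$ such that $\ff_q$ is the only finite field over which the algebra of $M$ is atomic, and the only finite field over which the algebra of $M'$ is not atomic.
\end{cor}

\section{Dependence on the Roots of Unity}
\label{sec:roots}

A finite field is determined by its number of roots of unity. In this last section we detect the same invariant in characteristic zero. The tests we use are not thin, which is why the resulting monoids may have rank $2$.

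\begin{prop} \label{prop:roots}
	Let $K$ be a number field, and put $w := w(K)$. There is a test that obstructs every field $F$ with $F_0 \cong K$ and spares every field $F$ with $(\ch F, w(F)) \neq (0,w)$.
\end{prop}

\begin{proof}
	Round $i$ of the ladder consists of the following groups of rungs, in this order.
	\begin{enumerate}
		\item[(a)] An $(\ell,1)$-rung for each of the first $i$ primes $\ell$. Each of their patterns is an exit.
		\item[(b)] $w+1$ rungs with $d_s = 1$ and patterns $\{0,1\}/N_s$. The first ratio is divisible by $i!$, and the others are primes larger than $w$. The sum of these patterns is an exit.
		\item[(c)] $w-1$ rungs with $d_s = 1$ and patterns $\{0,1\}/N_s$. The first ratio is divisible by $w$, and the others are primes larger than $w$.
		\item[(d)] One rung with $d_s = m-1$ and pattern $\ldb 0,m-1 \rdb/N_s$, where $m > wN_{s-1} + 1$ is a prime unramified in $K$. Its ratio is $w$ times a power of $m$.
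	\end{enumerate}
	The step $A_i$ is the sum of the patterns in (c) and (d).
	\smallskip

	\noindent \textit{Claim 1.} The test obstructs $F$ if $F_0 = K$.
	\smallskip

	\noindent \textit{Proof of Claim 1.} The element $1-x$ is squarefree in each variable $z_s$. If it had a divisor whose shape is the exit in (b), then by Lemma~\ref{lem:splitting} it would have $w+1$ pairwise coprime divisors $z_s - \zeta$ with $s$ in that group and $\zeta \in \mu(K)$. Each has a root in $\mu(K)$ as a polynomial in the last variable of the group, because the intervening ratios are prime to $w$. This is impossible, as $|\mu(K)| = w$. Together with Lemma~\ref{lem:exit rung}(1), this gives (O1).

	Let $s$ be a rung as in (d), and let $g$ be a monic divisor of $1-x$ of degree $m-1$ in $z_s$. Its coefficients lie in $K$. Since $m - 1 > wN_{s-1}$, it has a root $\omega\zeta$, where $\omega$ has order prime to $m$ and $\zeta \neq 1$ has order a power of $m$. The extension $K(\zeta_m)/K$ has degree $m-1$ and is totally ramified above $m$. So $g$ is irreducible and $K(\omega,\zeta) = K(\zeta_m)$. Since $K(\omega)/K$ is unramified above $m$, we get $\omega \in K$, and hence $(\omega\zeta)^{R_s} = 1$. Thus $g$ divides $1 - z_{s-1}$ and does not vanish at $1$.

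	Now let $\gamma$ be as in (O2), and split it by Lemma~\ref{lem:splitting}. No factor from a group (c) vanishes at $1$, because it would then be divisible by the factor $g$ from the same round. So $\gamma$ does not vanish at $1$, and $1 - z_s$ divides $(1-x)/\gamma$ for all large $s$. Hence, if $r$ is the first rung of group (c) in a sufficiently late round $i$, then $(1-x)/\gamma$ is divisible by $z_r^w - 1 = \prod_{\zeta \in \mu(K)}(z_r - \zeta)$. Each of the $w-1$ factors with $\zeta \neq 1$ has a linear divisor in every variable of group (c). The factor $z_r - 1$ is divisible by the $m^{\text{th}}$ cyclotomic polynomial in the variable of (d). So $(1-x)/\gamma$ has a divisor of shape $A_i$, and the claim is proved.
	\smallskip

	\noindent \textit{Claim 2.} If the test does not spare $F$, then $\ch F = 0$ and $w(F) = w$.
	\smallskip

	\noindent \textit{Proof of Claim 2.} Take $u \in F[z_{s_0}]$ that follows the test and has no divisor whose shape is an exit from a sufficiently late round. For $s \ge s_0$, let $Z_s$ be the multiset of roots in $F$ of $u$ as a polynomial in $z_s$. The groups (c) show that every $Z_s$ is nonempty. So $\ch F = 0$ by Lemma~\ref{lem:exit rung}(2).

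	Call $(\beta_s)_{s \ge s_0}$ a \emph{thread} if $\beta_s \in Z_s$ and $\beta_{s+1}^{R_{s+1}} = \beta_s$ for all $s$. Threads exist by K\"onig's lemma. An element of $Z_{s+1}$ has the same multiplicity as its image in $Z_s$, so each thread has a well-defined multiplicity.

	Take finitely many threads, of total multiplicity $\nu'$, and a finite subgroup $G$ of $\mu(F)$. Let $s$ be the first rung of group (b) in a round so late that the threads differ at $s-1$, and that $|G|$ divides $R_s$ and is prime to the other ratios of the group. Then the elements $\beta_s\zeta$ with $\zeta \in G$ account for $\nu'|G|$ members of $Z_s$, and each $z_s - \beta_s\zeta$ has a linear divisor in every variable of the group. As the exit of this group is not the shape of a divisor of $u$, we get $\nu'|G| \le w$. Therefore $w(F)$ and the total multiplicity $\nu$ of all threads are finite, and $\nu \, w(F) \le w$.

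	By K\"onig's lemma again, for large $s$ each element of $Z_s$ has the same image in $Z_{s_0}$ as some thread. It then has the multiplicity of that thread and lies in $\beta_s \mu(F)$. So $|Z_s| \le \nu \, w(F)$ for large $s$.

	Finally, Corollary~\ref{cor:splitting}(2) provides linear divisors on the rungs (c) of infinitely many rounds, all of whose finite products divide $u$. At most $\nu$ of them vanish on a thread. Take a late round in which none of the $w-1$ divisors does, and let $s$ be the last rung of its group (c). Up to a scalar, each of these divisors is $z_r - \beta_r\zeta$ for some thread and some $\zeta \in \mu(F)$. It has a root in $F$ as a polynomial in $z_s$, because $N_s/N_r$ is prime to $w(F)$. This gives $w-1$ members of $Z_s$ in addition to the $\nu$ members that lie on threads. Thus
	\[
		w - 1 + \nu \le |Z_s| \le \nu \, w(F) \le w,
	\]
	which forces $\nu = 1$ and $w(F) = w$.
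\end{proof}

\begin{theorem} \label{thm:roots}
	For every set $W$ of pairs of integers there is an atomic submonoid $M$ of $\rr_{\ge 0}$ of rank at most $2$ such that, for every finitely generated field $F$, the algebra $F[x;M]$ is atomic if and only if $(\ch F, w(F)) \in W$.
\end{theorem}

\begin{proof}
	Up to isomorphism there are countably many finite fields and number fields $K$ with $(\ch K, w(K)) \notin W$. Apply Theorem~\ref{thm:construction} to the tests that Propositions~\ref{prop:finite field} and~\ref{prop:roots} attach to them. Let $F$ be finitely generated, and note that $w(F) = w(F_0)$. If $(\ch F, w(F)) \notin W$, then the test attached to $F_0$ obstructs $F$. Otherwise all the tests spare $F$.
\end{proof}

A cyclotomic field $\qq(\zeta_n)$ is determined by its number of roots of unity, so we obtain the following consequence.

\begin{cor}
	For every set $\mathcal{S}$ of cyclotomic number fields there is an atomic torsion-free monoid $M$ of rank at most $2$ such that $\qq(\zeta_n)[x;M]$ is atomic if and only if $\qq(\zeta_n) \in \mathcal{S}$.
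\end{cor}

\begin{remark}
	Part (2) of the Main Theorem becomes false if finite fields are replaced by arbitrary number fields. Indeed, let $M$ be a Puiseux monoid, and let $f = x^a v(x^{1/N})$ be non-atomic in $\qq[x;M]$, where $v$ is a polynomial with $v(0) \neq 0$. Let $L$ be the field generated by all radicals of the roots of $v$. It is Galois over $\qq$ and prosolvable over the splitting field of $v$. Every monic divisor of $f$ over a number field $K$ has its coefficients in $K \cap L$, so $f$ stays non-atomic in $K[x;M]$ whenever $K \cap L = \qq$. This holds for every $K$ of sufficiently large degree $n$ whose Galois closure has group $S_n$. Thus Question~\ref{quest:main} has a more constrained answer over the class of all number fields. We have not determined that answer, and we do not know whether rank $1$ suffices in Theorem~\ref{thm:roots}.
\end{remark}

\end{document}
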